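\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetric union diagrams and tethered tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link can have essentially different symmetric union diagrams. Eisermann and Lamm, and then Collari and Lisca, detected this with invariants of symmetric equivalence coming from the Jones polynomial, from spin models and from twisting along the axis. We construct complete invariants of symmetric equivalence and of weak symmetric equivalence, and we prove that both relations are decidable. We exhibit infinitely many inequivalent diagrams of one hyperbolic knot on which the earlier invariants of weak symmetric equivalence all agree. We also prove that a knot diagram is weakly symmetrically equivalent to the trivial one if and only if tripling its crossings on the axis gives the unknot.
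\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Symmetric unions and their equivalences}\label{ss:equiv}

Write $\rho$ for the reflection $(x,y,z)\mapsto(-x,y,z)$ of $\bR^3$, and set $E=\{x=0\}$ and $H=\{x\geq 0\}$. Diagrams are drawn in the plane $\{z=0\}$, which meets $E$ in the \emph{axis}. An oriented link diagram is a \emph{symmetric union} if $\rho$ preserves it, except for switching the crossings on the axis, and maps each component to itself reversing its orientation. Each component then meets the axis in exactly two points which are not crossings. We identify diagrams which differ by an isotopy of the plane commuting with $\rho$ (see also Remark~\ref{r:rotation}). The \emph{trivial diagram} is a round circle centered on the axis.

Symmetric unions go back to Kinoshita and Terasaka~\cite{KT57} and Lamm~\cite{La00}. They represent ribbon links, and Boileau, Kitano and Nozaki~\cite{BKN} recently found a ribbon knot with no such diagram. This paper is about the uniqueness problem raised by Eisermann and Lamm~\cite{EL07,EL11}.

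Collapse each crossing on the axis to a double point in $E$. Give it the sign $+$ if the overstrand runs from lower left to upper right, and the sign $-$ otherwise. The result is a $\rho$-invariant singular link transverse to $E$, with signed double points, called a \emph{symmetric singular link}. Two diagrams are \emph{strongly symmetrically equivalent} if their symmetric singular links are joined by a smooth family of such links. This happens exactly when the diagrams are related by \emph{symmetric Reidemeister moves}, or $sR$ moves; see~\cite[Theorem~2.12]{EL11} and~\cite[Theorem~1.1]{CL19}. We shall not need the list of these moves. Two further moves change the number of crossings on the axis.
\begin{itemize}
\item An $S1$ move adds or removes a curl, of either sign and symmetric about the axis, on an arc crossing the axis perpendicularly.
\item An $S2(v)$ move is a second Reidemeister move between an arc and its mirror image. It adds or removes two consecutive crossings of opposite signs on the axis.
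\end{itemize}
As in~\cite{CL19}, \emph{symmetric equivalence} is the relation generated by $sR$ and $S1$ moves, and \emph{weak symmetric equivalence} is the relation generated by $sR$, $S1$ and $S2(v)$ moves.

\subsection{Earlier invariants}\label{ss:earlier}

The first invariants of weak symmetric equivalence were the \emph{partial knots} of a knot diagram, obtained by cutting it open along the axis~\cite{EL07}, and the two-variable refinement $W$ of the Jones polynomial~\cite{EL11}.

Collari and Lisca~\cite{CL19} then introduced \emph{refined spin models}. Such a model $\widehat M$ provides symmetric $n\x n$ matrices $W^\pm$, $V^\pm$ and a square root $d$ of $n$, subject to certain identities. The matrix $V^\pm$ has a constant nonzero diagonal entry $v_\pm$. Take the signed graph with a vertex for each of the $N$ black regions of a checkerboard coloring of a connected diagram $D$, and an edge for each crossing. Set
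\begin{equation}\label{e:spin}
I_{\widehat M}(D)=v_+^{-p}\,v_-^{-q}\,d^{-N}\sum_{\sigma}\prod_e U_e\bigl(\sigma(e'),\sigma(e'')\bigr).
\end{equation}
Here $\sigma$ runs over the maps from the vertices to $\{1,\dots,n\}$, and $e',e''$ are the endpoints of the edge $e$. The matrix $U_e$ is $V^\pm$ for edges on the axis and $W^\pm$ for the others, according to the sign of $e$, and $p,q$ count the positive and negative crossings on the axis. The main theorem of~\cite{CL19}, Theorem~2.4, says that $I_{\widehat M}$ is an invariant of symmetric equivalence. It is an invariant of weak symmetric equivalence if $\widehat M$ is \emph{of type II}, that is, if $V^+(a,b)V^-(a,b)=1$ for all $a,b$.

In~\cite{CL21} the same authors considered, for $h\in\bZ$, the diagram $D(h)$ obtained by replacing each crossing of sign $\pm$ on the axis with $\pm h$ half-twists. They proved that $D\mapsto D(h)$ respects both equivalences, so the link type of $D(h)$ is an invariant. With it they separated two diagrams of $10_{42}$ left undecided in~\cite{EL11}. Further pairs of inequivalent diagrams appear in~\cite{KY23}. All these results give necessary conditions for equivalence. To our knowledge, neither a complete invariant nor a decision procedure was known.

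\subsection{Results and contents of the paper}\label{ss:results}

Our main result is Theorem~\ref{t:main}. We encode a symmetric union link diagram $D$ by a graph in $H$ which we call a \emph{tethered tangle}. By deleting certain edges we obtain two normal forms $r(D)$ and $r_w(D)$. The theorem says that \emph{$r$ is a complete invariant of symmetric equivalence, $r_w$ is a complete invariant of weak symmetric equivalence, and both can be computed and compared by an algorithm}. The model builds on the singular links of Eisermann and Lamm; Aceto~\cite{Ac14} gave a different geometric description, in terms of band diagrams. The algorithm relies on the recognition theorem for spatial graphs of Friedl, Munser, Quintanilha and Santos Rego~\cite{FMQS}.

We give three applications.
\begin{enumerate}
\item Each equivalence class contains a diagram with the fewest crossings on the axis which is unique up to $sR$ moves, and which is reached without ever adding a crossing on the axis. Evaluated on this diagram, \emph{every} refined spin model, of type II or not, gives an invariant of weak symmetric equivalence (Corollary~\ref{c:minimal}).
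\item The invariants of Subsection~\ref{ss:earlier} are not complete, even taken together. One hyperbolic knot has infinitely many pairwise weakly inequivalent diagrams on which all the earlier invariants of weak symmetric equivalence agree (Theorem~\ref{t:family}).
\item Twisting does detect the trivial class. For each $h\geq 3$, a knot diagram $D$ is weakly symmetrically equivalent to the trivial diagram if and only if $D(h)$ represents the unknot (Theorem~\ref{t:unknot}).
\end{enumerate}
Two natural questions remain open. We do not know whether (3) holds for $h=1$, which would mean that the unknot has only one diagram up to weak symmetric equivalence. Nor do we classify diagrams under the coarser relation which also allows arbitrary flypes along the axis.

In Section~\ref{s:tangles} we define tethered tangles and state Theorem~\ref{t:main}, which is proved in Section~\ref{s:proof}. The applications are in Section~\ref{s:applications}. The last of them rests on a result about Dehn filling, proved in Section~\ref{s:filling}.

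\section{Tethered tangles and their reductions}\label{s:tangles}

\subsection{Tethered tangles}

All our graphs and surfaces are tame, and we pass freely between the smooth and the piecewise linear categories.

\begin{defns}
A \emph{tethered tangle} $T\subset H$ consists of finitely many disjoint, properly embedded compact arcs, the \emph{strands}, and finitely many disjoint arcs, the \emph{tethers}. Each tether joins an interior point of a strand, its \emph{foot}, to a point of $E$, and otherwise misses $E$ and the strands. Each tether has a sign, and each end of a strand is labeled \emph{in} or \emph{out}. The two ends of a strand are required to have the same label exactly when the strand has an odd number of tethers.

An \emph{isotopy} is a compactly supported ambient isotopy of $H$, which may move $E$ within itself. We write $T\cong T'$ if an isotopy takes $T$ to $T'$ respecting signs and labels.
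\end{defns}

Adding a point at infinity turns $H$ into a ball $B$. Isotopy in $B$ gives the same relation, because the points of $T\cap E$ generically avoid the added point.

Let $D$ be a symmetric union diagram with symmetric singular link $\Lambda$. Each component of $D$ contributes to $\Lambda\cap H$ an arc which starts and ends on $E$, and touches $E$ at the double points. Push each double point slightly into the interior of $H$, and keep its track as a tether with the same sign. Label each end \emph{in} or \emph{out} according to whether $\Lambda$ enters or leaves $H$ there. The parity condition holds because a component changes sides at each double point. We denote the resulting tethered tangle by $T_D$.

\subsection{Reductions}

The \emph{legs} of a strand are its tethers and its two ends, the latter regarded as tethers of length zero. They are ordered along the strand. For two legs $\ell,\ell'$ of one strand, let $a(\ell,\ell')$ be the properly embedded arc formed by $\ell$, $\ell'$ and the part of the strand between them.

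\begin{defns}
Two consecutive legs $\ell,\ell'$ of $T$ are \emph{parallel} if there is an embedded disc $R\subset H$ such that $R\cap E$ is an arc and
\[
\del R=a(\ell,\ell')\cup(R\cap E),\qquad R\cap T=a(\ell,\ell').
\]
A \emph{first reduction} deletes a tether parallel to an end, and switches the label of that end. A \emph{second reduction} deletes two parallel tethers of opposite signs. We call $T$ \emph{reduced} if it admits no first reduction, and \emph{fully reduced} if it admits no reduction at all.
\end{defns}

The result of a reduction does not depend on the disc $R$. This is the reason for using tethers. Since reductions lower the number of tethers, we can apply first reductions to $T_D$ until we reach a reduced tangle $r(D)$. Using both kinds, we reach a fully reduced tangle $r_w(D)$.

\begin{thm}\label{t:main}
Let $D$ and $D'$ be oriented symmetric union link diagrams.
\begin{enumerate}
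\item[(i)] Up to isotopy, $r(D)$ and $r_w(D)$ do not depend on the chosen reductions.
\item[(ii)] $D$ and $D'$ are symmetrically equivalent if and only if $r(D)\cong r(D')$. They are weakly symmetrically equivalent if and only if $r_w(D)\cong r_w(D')$.
\item[(iii)] There is an algorithm which computes $r(D)$ and $r_w(D)$, and decides whether $D$ and $D'$ are symmetrically equivalent, whether they are weakly so, and whether they are strongly so.
\end{enumerate}
\end{thm}

\begin{rmk}\label{r:rotation}
Read literally, the conventions of~\cite{EL11,CL19} also identify a diagram with its image under a half-turn of the plane, which exchanges the two sides of the axis. The half-turn replaces $T_D$ by its mirror image, with the same signs and with switched labels. This operation commutes with reductions. So with that convention Theorem~\ref{t:main} holds for normal forms taken up to this operation, and the applications are unchanged.
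\end{rmk}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{From diagrams to tethered tangles}

\begin{prop}\label{p:dictionary}
The map $D\mapsto T_D$ induces a bijection from strong symmetric equivalence classes of symmetric union diagrams to isotopy classes of tethered tangles. Under this bijection, the $S1$ moves and the $S2(v)$ moves which remove crossings correspond exactly to the first and the second reductions, respectively.
\end{prop}

\begin{proof}
A smooth family of symmetric singular links gives an isotopy of their halves, and hence of the tethered tangles. So the map is well defined.

To construct the inverse, contract each tether of $T$ to its endpoint in $E$, and take the union with the mirror image, smoothed along $E$. The signs pass to the double points, and by the parity condition the labels determine an orientation. The contraction of a tether takes place in a regular neighborhood of it. This is a ball meeting $E$ in a disc and $T$ in a standard tripod, and it is unique up to an isotopy preserving $T$. Inside it, the only choice is the number of half-turns which the two arcs make around each other on their way to $E$. This number can be changed at will by rotating a small disc of $E$ about the double point. Extended symmetrically, the rotation gives a smooth family of symmetric singular links. Moreover, an isotopy of $H$ doubles to an isotopy of $\bR^3$ commuting with $\rho$. Hence, up to smooth families, the link depends only on the isotopy class of $T$.

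The two constructions are inverse to each other. Every symmetric singular link obtained in this way comes from a diagram: move its points in $E$ onto the axis, turn the branches at the double points parallel to $\{z=0\}$, and make the projection generic elsewhere.

In an $S1$ move, the half of the curl which lies in $H$ is a disc showing that a tether is parallel to an end. Removing the curl deletes the tether and reverses the direction in which the link crosses $E$ at that end. In an $S2(v)$ move, half of the bigon shows that two tethers of opposite signs are parallel, and the move deletes both.

Conversely, let $R$ be the disc of a reduction. A regular neighborhood of $R$ meets $T$ in a standard planar graph. Shrink it to a small half-ball centered on the axis, with $R$ lying in $\{z=0\}$. Put the rest of $T$ in general position, with its projection outside that of the half-ball. The resulting diagram displays the required $S1$ or $S2(v)$ move.
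\end{proof}

\subsection{Parallel legs}

In this subsection we ignore signs and labels. We write $T-\ell$ for $T$ with the tether $\ell$ deleted.

\begin{lemma}\label{l:slide}
Let $\ell'$ be a tether which is parallel to the leg $\ell$ through a disc $R$.
\begin{enumerate}
\item If $\ell$ is a tether, there is an isotopy supported near $R$ which preserves the strands and takes $T-\ell'$ to $T-\ell$, and $\ell$ to $\ell'$.
\item If $\ell$ is an end, there is an isotopy supported near $R$ which takes $T-\ell'$ to the graph obtained from $T$ by erasing the part of the strand between $\ell$ and the foot of $\ell'$.
\end{enumerate}
In both cases $a(\ell,\ell'')$ and $a(\ell',\ell'')$ are isotopic for every third leg $\ell''$ of the strand.
\end{lemma}

\begin{proof}
In (1) slide $\ell$ across $R$, and in (2) slide the initial part of the strand across $R$. In both cases the isotopy takes $a(\ell,\ell'')$ to $a(\ell',\ell'')$.
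\end{proof}

\begin{lemma}\label{l:double}
Fix a leg $\ell$ of $T$ and a direction along the strand, pointing inwards if $\ell$ is an end. Up to an isotopy preserving each leg, there is exactly one way to add a tether which follows $\ell$ in that direction and is parallel to it.
\end{lemma}

\begin{proof}
Suppose that $\ell$ is a tether. Sliding the new tether across its disc towards $\ell$, we may assume that the disc is a thin strip along $\ell$. Such a strip is determined up to isotopy by a nowhere zero normal vector field along $\ell$. The field is prescribed at the foot, where it points along the strand, and is free at the other endpoint. The space of such fields is nonempty and connected. If $\ell$ is an end, the disc shrinks to a small triangle at $\ell$, determined by a direction in $E$. These directions also form a connected space.
\end{proof}

We call this operation \emph{doubling} $\ell$. If $\ell$ is a tether then, by Lemma~\ref{l:slide}(1), the two directions give isotopic results.

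\subsection{Uniqueness of the normal forms}

\begin{prop}\label{p:confluence}
Let $T_1$ and $T_2$ each be obtained from $T$ by one reduction. Then they can be made isotopic by further reductions. If both were obtained by first reductions, then first reductions suffice.
\end{prop}

\begin{proof}
Suppose that the two reductions delete disjoint sets of tethers. The disc of each one is still available after the other has been performed, and performing both in either order gives the same tangle. If they delete the same pair of tethers, or the same tether at the same end, then $T_1=T_2$. Three cases remain.

\emph{Case 1: two first reductions delete the same tether $\tau$ at different ends $e,e'$.} Then $\tau$ is the only tether of its strand, so $e$ and $e'$ have the same label. Thus $T_1$ and $T_2$ differ only by exchanging the labels of $e$ and $e'$. Lemma~\ref{l:slide}(2) moves this strand of $T-\tau$ to $a(\tau,e')$, fixing the other strands and their tethers. The disc for $\tau$ and $e'$ then lets us shrink it to a small semicircle, again fixing the rest. Turning the semicircle around exchanges its ends, so $T_1\cong T_2$.

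\emph{Case 2: two second reductions delete $\{\tau_1,\tau_2\}$ and $\{\tau_2,\tau_3\}$.} Then $\tau_1$ and $\tau_3$ have the same sign. Apply Lemma~\ref{l:slide}(1) to $\tau_1,\tau_2$ in $T-\tau_3$, and then to $\tau_2,\tau_3$ in $T-\tau_1$. This gives isotopies
\[
T-\tau_2-\tau_3\ \longrightarrow\ T-\tau_1-\tau_3\ \longrightarrow\ T-\tau_1-\tau_2,
\]
whose composition takes $\tau_1$ to $\tau_3$ and fixes the other legs. So $T_1\cong T_2$.

\emph{Case 3: a first reduction deletes $\tau_1$ at the end $e$, and a second reduction deletes $\{\tau_1,\tau_2\}$.} In $T-\tau_2$ the tether $\tau_1$ is parallel to $e$. By Lemma~\ref{l:slide}(1), in $T-\tau_1$ the tether $\tau_2$ is parallel to $e$. Deleting it by another first reduction gives $T-\tau_1-\tau_2$, with the label of $e$ switched twice. This is the result of the second reduction.

Only Case 1 involves first reductions alone, which proves the last assertion.
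\end{proof}

\begin{proof}[Proof of parts (i) and (ii)]
We use Newman's diamond argument~\cite{Ne42}, and give it for $r_w$. We claim that all maximal sequences of reductions starting from $T$ end in isotopic tangles, and argue by induction on the number of tethers. Suppose that two such sequences begin with $T\to T_1$ and $T\to T_2$. By induction, each $T_i$ has only one fully reduced form. By Proposition~\ref{p:confluence}, the two forms agree. This proves the claim, and hence (i).

It follows that a reduction does not change the fully reduced form. By Proposition~\ref{p:dictionary}, $r_w$ is therefore invariant under $sR$, $S1$ and $S2(v)$ moves. Conversely, by the same proposition, $D$ is weakly symmetrically equivalent to every diagram whose tethered tangle is isotopic to $r_w(D)$. This proves (ii). The proof for $r$ is the same, using first reductions only.
\end{proof}

\subsection{The algorithm}\label{ss:algorithm}

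We use the following result, which rests on work of Haken and Matveev.

\begin{thm}[{\cite[Theorem~1.1 and its decorated version]{FMQS}}]\label{t:FMQS}
There is an algorithm which, given two finite piecewise linear graphs in $S^3$ with colored vertices, decides whether an orientation-preserving piecewise linear homeomorphism of $S^3$ takes one to the other preserving the colors.
\end{thm}

\begin{proof}[Proof of part (iii)]
Write $S^3=B\cup B'$, where the ball $B'$ is a cone on $\del B$ with apex $v$. Let $G(T)$ be the union of $T$ with the cone on $T\cap E$. Its vertices are $v$, the feet, and the points of $T\cap E$. Color the points of $T\cap E$ by their signs or labels, and use two more colors for $v$ and for the feet.

An isotopy from $T$ to $T'$ gives a homeomorphism from $G(T)$ to $G(T')$ as in Theorem~\ref{t:FMQS}. Conversely, suppose that such a homeomorphism is given. The ball $B'$ is a regular neighborhood of $v$ in the pairs $(S^3,G(T))$ and $(S^3,G(T'))$. By uniqueness of regular neighborhoods we may assume that the homeomorphism preserves $B'$, without changing the way it matches the edges at $v$. Its restriction to $B$ preserves the orientation, so it is isotopic to the identity. Thus $T\cong T'$. Hence isotopy of tethered tangles is decidable. Giving each leg its own color, so is isotopy with a prescribed matching of the legs.

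Now let $\ell'$ be a tether and $\ell$ a leg consecutive to it. Construct $T^*$ from $T-\ell'$ by doubling $\ell$ on the side where $\ell'$ was. By Lemma~\ref{l:double}, $\ell$ and $\ell'$ are parallel if and only if $T$ is isotopic to $T^*$, matching $\ell'$ with the new tether and every other leg with itself. So we can decide which reductions are available. Performing them computes $r(D)$ and $r_w(D)$. By part (ii) and Proposition~\ref{p:dictionary}, one more isotopy test decides each of the three equivalences.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Minimal diagrams and refined spin models}

Let $D^w$ be a diagram whose tethered tangle is isotopic to $r_w(D)$.

\begin{cor}\label{c:minimal}
Let $D$ be an oriented symmetric union link diagram.
\begin{enumerate}
\item $D^w$ is obtained from $D$ by moves none of which adds a crossing on the axis.
\item In the weak symmetric equivalence class of $D$, the diagrams with the fewest crossings on the axis are exactly those related to $D^w$ by $sR$ moves.
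\item If $I$ is invariant under $sR$ moves, then $D\mapsto I(D^w)$ is an invariant of weak symmetric equivalence.
\end{enumerate}
The analogous statements hold for $r$ and symmetric equivalence.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main}, the tangle of each diagram in the class reduces to $r_w(D)$, and every reduction lowers the number of tethers. Now apply Proposition~\ref{p:dictionary}.
\end{proof}

In (3) we may take $I=I_{\widehat M}$ for any refined spin model. For models of type II we recover the invariant of~\cite{CL19}, since then $I_{\widehat M}(D^w)=I_{\widehat M}(D)$. We may also take any invariant of the spatial graph $G(T_D)$.

A \emph{block} of a tethered tangle is a maximal sequence of consecutive tethers, each parallel to the next. In a fully reduced tangle the tethers of a block have the same sign. For a knot diagram $D$, the sequence of the sizes of the blocks of $r_w(D)$, up to reversal, is an invariant of weak symmetric equivalence.

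\subsection{Infinitely many inequivalent diagrams of one knot}

For $i,j\in\bZ$ let $D_{i,j}$ be the diagram of Figure~\ref{f:family}, with the top arc oriented from left to right. A box labeled $m$ contains $|m|$ vertical half-twists, whose handedness is given by the sign of $m$. The diagram $D_{0,0}$ is the standard one of the pretzel knot $P(3,3,2,-3,-3)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \s in {1,-1}{\foreach \t in {1,-1}{
\begin{scope}[xscale=\s,yscale=\t,very thick]
\draw (0.3,0.5) .. controls (0.3,1) and (1.7,1) .. (1.7,0.5);
\draw (2.3,0.5) .. controls (2.3,1.6) and (0.3,1.1) .. (0.3,1.8);
\draw (0.3,2.6) .. controls (0.3,3.8) and (3.7,2.8) .. (3.7,0.5);
\draw (4.3,0.5) .. controls (4.3,2.9) and (2.4,4) .. (0,4);
\end{scope}}}
\draw[dashed,red,thick] (0,-4.6) -- (0,4.6);
\foreach \p/\n in {-4/3,-2/3,0/2,2/-3,4/-3}{
\draw[thick,fill=white] (\p-0.6,-0.5) rectangle (\p+0.6,0.5);
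\node at (\p,0) {$\n$};}
\draw[thick,fill=white] (-0.6,1.8) rectangle (0.6,2.6);
\node at (0,2.2) {$2i$};
\draw[thick,fill=white] (-0.6,-2.6) rectangle (0.6,-1.8);
\node at (0,-2.2) {$2j$};
\node[above right] at (0,4) {$e$};
\node[below right] at (0,-4) {$e'$};
\end{tikzpicture}
\caption{The diagram $D_{i,j}$}
\label{f:family}
\end{figure}

\begin{thm}\label{t:family}
\begin{enumerate}
\item The diagrams $D_{i,-i}$, $i\geq1$, represent the same hyperbolic knot, and no two of them are weakly symmetrically equivalent. They have the same partial knots, the same polynomial $W$, and the same $I_{\widehat M}$ for every refined spin model of type II. For each $h\in\bZ$, the diagrams $D_{i,-i}(h)$ all represent the same knot.
\item For each $m\geq1$, the diagrams $D_{i,2m-i}$, $1\leq i\leq m$, represent the same knot, and no two of them are weakly symmetrically equivalent. They have the same $I_{\widehat M}$ for every refined spin model.
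\end{enumerate}
\end{thm}

\begin{proof}
Rotate the tangle formed by the three middle boxes of the horizontal row through a full turn about the axis. This transfers two half-twists from the upper box to the lower one. Hence the knot types of $D_{i,j}$ and of each $D_{i,j}(h)$ depend only on $i+j$. The rotation consists of two flypes along the axis, so by~\cite[Proposition~1.6]{EL11} the same is true of $W$. The partial knots do not depend on $i$ and $j$. The Montesinos knot $P(3,3,2,-3,-3)$ is ribbon and has determinant $81$, so it is neither trivial nor a torus knot. It is therefore hyperbolic~\cite{Oe84}.

Choose the coloring in which the regions to the left and to the right of each box are black. The crossings in the upper and lower boxes then give edges joining the same two vertices. So all the diagrams in (2) give the same expression~\eqref{e:spin}. In (1) these edges come in $2i$ pairs of opposite signs. For a model of type II their weights cancel and $v_+v_-=1$, so $I_{\widehat M}(D_{i,-i})=I_{\widehat M}(D_{0,0})$.

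It remains to find the normal forms when $ij\neq0$. Starting from $e$, the strand of $T_{D_{i,j}}$ visits the boxes in the following order: the outer box labeled $-3$, the lower box, the inner box labeled $-3$, the central box, the inner box again, the upper box, and the outer box again. It then ends at $e'$. Let $\tau_1,\tau_2,\tau_3$ be any tethers coming from the lower, central and upper boxes, respectively. Closed up along $E$, an arc $a(\ell,\ell')$ is a connected sum of trefoils, one for each box labeled $-3$ which it traverses twice. The numbers of trefoils are as follows.
\[
\begin{array}{c|c|c|c|c|c}
a(e,e')&a(e,\tau_3)&a(\tau_1,e')&a(\tau_1,\tau_3)&a(\tau_1,\tau_2)&a(\tau_2,\tau_3)\\ \hline
2&1&1&1&0&0
\end{array}
\]
By the last sentence of Lemma~\ref{l:slide}, none of the pairs $(e,\tau_1)$, $(\tau_1,\tau_2)$, $(\tau_2,\tau_3)$, $(\tau_3,e')$ is parallel. Consecutive tethers from one box are parallel and have the same sign. Thus $T_{D_{i,j}}$ is fully reduced, with blocks of sizes $2|j|$, $2$, $2|i|$. By Theorem~\ref{t:main}, the weak symmetric equivalence class of $D_{i,j}$ determines the unordered pair $\{|i|,|j|\}$.
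\end{proof}

Eisermann and Lamm~\cite{EL07} had observed that a single flype along the axis can change the partial knots. Theorem~\ref{t:family} shows that flypes which preserve them can still produce infinitely many classes.

\subsection{Diagrams of the unknot}

Let $T$ be a tethered tangle with one strand and tethers $\tau_1,\dots,\tau_k$, and let $n_1,\dots,n_k$ be nonzero integers. By repeated doubling, replace $\tau_i$ with $|n_i|$ parallel tethers having the sign of $n_i$. We denote the result by $T[n_1,\dots,n_k]$, ignoring labels. In a diagram, the $i$-th crossing on the axis becomes a column of $n_i$ half-twists. The following result is proved in Section~\ref{s:filling}.

\begin{prop}\label{p:filling}
Suppose that $k\geq1$ and that no two legs of $T$ are parallel. If $|n_i|\geq3$ for every $i$, then the knot represented by $T[n_1,\dots,n_k]$ is nontrivial.
\end{prop}

\begin{thm}\label{t:unknot}
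Let $D$ be a symmetric union knot diagram.
\begin{enumerate}
\item If $D$ represents the unknot, then either $D$ is weakly symmetrically equivalent to the trivial diagram, or $r_w(D)$ has a block with at most two tethers.
\item Let $h\geq3$. Then $D(h)$ represents the unknot if and only if $D$ is weakly symmetrically equivalent to the trivial diagram.
\end{enumerate}
\end{thm}

\begin{proof}
Since $D\mapsto D(h)$ respects weak symmetric equivalence~\cite{CL21}, we may assume that $T_D$ is fully reduced. If it has no tethers, then $D=D(h)$ represents the connected sum of a partial knot and its mirror image. This is the unknot exactly when the strand is unknotted, that is, when $D$ is equivalent to the trivial diagram.

Otherwise $D$ is not equivalent to the trivial diagram, by Theorem~\ref{t:main}. Keep the first tether of each block and call the result $T$. By Lemma~\ref{l:double}, $T_D$ is $T[n_1,\dots,n_k]$, where the $|n_i|$ are the sizes of the blocks. No two legs of $T$ are parallel. Indeed, if they were parallel through a disc $R$, we could place the added copies of those legs inside $R$. Then two blocks of $T_D$ would merge, or $T_D$ would admit a first reduction. Now (1) follows from Proposition~\ref{p:filling}. So does (2), because $T_{D(h)}$ is $T[hn_1,\dots,hn_k]$.
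\end{proof}

\section{Proof of Proposition~\ref{p:filling}}\label{s:filling}

We study the double branched cover, as in~\cite{Ko21,BKN}. Our estimate of slope lengths uses a reflection surface, in the spirit of Futer and Purcell~\cite{FP07}. Besides geometrization, we need the following facts about smooth actions on compact orientable $3$-manifolds.
\begin{enumerate}
\item[(a)] If an involution preserves a compressible subsurface of the boundary, then some compressing disc is invariant or disjoint from its image~\cite{MY81}.
\item[(b)] A finite group acting on an irreducible manifold with nonempty incompressible toral boundary preserves a family of JSJ tori. If it acts on a Seifert manifold with boundary and preserves the fibration up to isotopy, then it preserves an isotopic fibration. If it acts on $A\x I$, with $A$ an annulus, and preserves $A\x\del I$, then it preserves a product structure. See~\cite[Theorems~8.6, 2.2 and~8.1]{MS86}.
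\item[(c)] An involution of a manifold with boundary whose interior is hyperbolic of finite volume is conjugate, on the interior, to an isometry. This follows from Mostow--Prasad rigidity and~\cite{To81}.
\item[(d)] Fill some cusps of a hyperbolic manifold of finite volume along slopes of length greater than $6$, measured on disjoint embedded horocusps. Then the result is hyperbolic~\cite{Ag00,Lac00}.
\end{enumerate}

Let $\al$ be the strand of $T$, and let $K$ be the knot represented by $T[n_1,\dots,n_k]$. Suppose, for a contradiction, that $K$ is trivial.

\subsection{The double branched cover}

Let $Y$ be the double cover of $B$ branched along $\al$, with covering involution $\iota$ and fixed arc $\widetilde\al$. The tether $\tau_i$ lifts to a properly embedded arc $t_i$, which $\iota$ reverses. Let $X\subset Y$ be the preimage of the complement of regular neighborhoods of the tethers, and set $P=X\cap\del Y$.

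In the double of $Y$, the arcs $t_i$ double to the components $L_i$ of a link $L$. Its exterior $M$ is the double of $X$ along $P$. The reflection of $M$ in $P$, again denoted by $\rho$, commutes with $\iota$. On the boundary torus $\del_iM$ around $L_i$, let $\mu_i$ be the class of a component of $P\cap\del_iM$. Let $\la_i$ be the class of the double of a spanning arc of the annulus $X\cap\del_iM$. Then
\[
\rho_*\mu_i=\mu_i,\qquad \rho_*\la_i=-\la_i,\qquad \iota_*=-1\quad\text{on } H_1(\del_iM).
\]
The $i$-th column of half-twists fills the double of the neighborhood of $\tau_i$, and the curve around which it twists lifts to $\la_i$. By the Montesinos trick~\cite{Mo75}, the double branched cover $\Sigma(K)$ is obtained by filling $M$ along the slopes $\mu_i\pm n_i\la_i$. We will show that $\pi_1(\Sigma(K))\neq1$.

The map which folds $M$ onto $X\subset Y$ kills every $\mu_i$ and $\la_i$. Hence $\pi_1(\Sigma(K))$ surjects onto $\pi_1(Y)$, as is known from~\cite{La00} and~\cite[Proposition~2.2]{BKN}. So $Y$ is simply connected, and $\al$ is unknotted by the solution of the Smith conjecture. Thus $Y$ is a ball, $X$ is irreducible and $L\subset S^3$. The linking numbers of $L$ vanish, because $\rho$ reverses the orientations of $S^3$ and of each $L_i$.

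\subsection{Removing compressing discs}

Suppose that $P$ is compressible in $X$, and let $\Delta$ be a disc given by (a). There are arcs $t_i$ on both sides of $\Delta$, and $\widetilde\al$ meets all of them. So $\Delta$ meets $\widetilde\al$ and is therefore invariant. If $\iota$ acted on $\Delta$ as a reflection, then $\Delta$ would contain all of $\widetilde\al$ and would meet $t_1$. Hence $\iota$ rotates $\Delta$. The quotient $\Delta/\iota$ is a disc in $B$ which meets $T$ in one point of $\al$ and has tethers on both sides. Cutting along it gives two tangles with fewer tethers. The knot $K$ is the connected sum of the corresponding knots, so both are trivial.

Fix an end $e$ of $\al$ and keep the piece containing it. In the boundary of this piece, the cutting disc is a neighborhood of the new end. A disc joining two other legs can be pushed off it, and then shows that these legs are parallel in $T$. Repeating the process, we may assume that
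\begin{equation}\label{e:assume}
\begin{gathered}
k\geq1,\quad P\text{ is incompressible},\\
\text{and no tether is parallel to another tether or to }e.
\end{gathered}
\end{equation}
In particular, $M$ is irreducible.

If $\del M$ is compressible, then $L$ is the unknot, so $k=1$ and $t_1$ is unknotted. Then $X=A\x I$, where $A\x\{0\}=X\cap\del_1M$ and $A\x\{1\}$ is an invariant annulus in $P$. By (b) we may assume that $\iota$ preserves the product structure. So $(B,T)$ is the standard tripod neighborhood of $\tau_1$ with a collar attached, and $\tau_1$ is parallel to both ends. This contradicts~\eqref{e:assume}, so $\del M$ is incompressible. Also, $M$ is not a thickened torus, because $L$ is not the Hopf link.

\subsection{Filling the geometric pieces}

By (b), choose the JSJ tori of $M$ to be invariant under $\rho$ and $\iota$. For each piece $Z$, let $\widehat Z$ be obtained by filling the tori $\del_iM$ contained in $Z$. It suffices to show that $\widehat Z$ has incompressible boundary or, if it is closed, nontrivial fundamental group. Indeed, $\Sigma(K)$ then contains an incompressible torus or is equal to $\widehat Z$. There is nothing to prove unless $Z$ contains some $\del_iM$. In that case $Z$ is invariant under $\rho$ and $\iota$.

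\begin{lemma}\label{l:hyperbolic}
If $Z$ is hyperbolic, then so is $\widehat Z$.
\end{lemma}

\begin{proof}
By (c) we may assume that $\rho$ is an isometry. Its fixed surface lifts to a family of pairwise disjoint planes in hyperbolic space. Call a point at infinity \emph{marked} if it corresponds to one of the cusps $\del_iM$. The planes through a marked point $\xi$ cut each horosphere at $\xi$ in equally spaced parallel lines. Let $H_\xi$ be the open horoball on whose boundary the spacing is $1$.

We claim that these horoballs are pairwise disjoint. In the upper half-space model, put one marked point at $\infty$, with $H_\infty=\{z>1\}$. The planes through $\infty$ are then vertical, at Euclidean distance $1$ from one another. Every other plane lies between two consecutive ones, so it is a hemisphere of diameter at most $1$.

Let $\xi$ be another marked point. Inversion in the unit sphere centered at $\xi$ takes the planes through $\xi$ to parallel vertical planes with some spacing $s$, and it takes $H_\xi$ to $\{z>s\}$. Hence $H_\xi$ has Euclidean diameter $1/s$. Moreover, the signed reciprocals of the diameters of the planes through $\xi$ form a two-sided arithmetic progression with difference $s$. This progression misses the interval $(0,1)$, so $s\geq1$. Thus $H_\xi\cap H_\infty=\emptyset$, which proves the claim.

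On the resulting cusp tori, $\mu_i$ and $\la_i$ are orthogonal, since they are eigenvectors of $\rho$ with different eigenvalues. The curve $\la_i$ crosses the two fixed circles of $\rho$ once each, so it has length $2$. Therefore $\mu_i\pm n_i\la_i$ has length greater than $2|n_i|\geq6$. Shrink the horoballs slightly and apply (d).
\end{proof}

\begin{lemma}\label{l:seifert}
If $Z$ is Seifert fibered, then $\widehat Z$ has incompressible boundary or, if it is closed, nontrivial fundamental group.
\end{lemma}

\begin{proof}
Since $Z\subset S^3$, its base is a planar surface, say with $b$ boundary circles and $c$ cone points. We have $b+c\geq3$, because $Z$ is neither a solid torus nor a thickened torus. As $Z$ contains no Klein bottle, its fibration is unique up to isotopy. By (b) we may assume that $\rho$ and $\iota$ preserve it. Orient the fibers coherently.

Suppose first that $\rho$ preserves the orientation of the fibers. Then the fiber slope on each $\del_iM\subset Z$ is $\mu_i$, and the filling replaces a boundary circle of the base with a cone point of order $|n_i|\geq3$. The sum $b+c$ is unchanged. So $\widehat Z$ either has incompressible boundary, or fibers over a sphere with at least three cone points. In the latter case its fundamental group is nontrivial.

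Suppose now that $\rho$ reverses the fibers, so that the fiber slope on each $\del_iM\subset Z$ is $\la_i$. The involution induced by $\rho$ on the base preserves the orientation. It fixes a boundary circle pointwise, because the fixed curve $\mu_i$ projects onto that circle. So it is the identity, and $\rho$ acts on every fiber as a reflection. Thus $P$ meets each fiber transversely in exactly two points. Near a singular fiber of order $p$, it would meet the regular fibers in $2p$ points. Hence $c=0$ and $b\geq3$.

Each filling slope meets $\la_i$ once, so the filling caps off a boundary circle of the base without creating a cone point. If at least two boundary circles remain, then $\widehat Z$ has incompressible boundary. We show that the remaining case, in which at most one is left, cannot occur.

In that case $\iota$ preserves every boundary circle of the base. It reverses the fibers and preserves the orientation of $Z$, so it acts on the base as a reflection. The fixed set of this reflection consists of $b$ arcs joining the boundary circles in a cycle. Since $b\geq3$, one of these arcs joins the circles of two different tori $\del_iM$ and $\del_jM$. The annulus lying over this arc meets $X$ in a rectangle $Q$, with two opposite sides in $P$ and the other two in $\del_iM$ and $\del_jM$. The involution $\iota$ preserves $Q$ and reverses each of its fiber intervals, so $Q\cap\widetilde\al$ is the midline of $Q$.

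Therefore $Q/\iota$ is a rectangle in $B$ with one side in $\al$ and the opposite side in $\del B$. Its other two sides lie in the frontiers of the neighborhoods of $\tau_i$ and $\tau_j$. Each frontier is a disc meeting $\al$ in two points, and in it an arc from one of these points to the boundary is unique up to isotopy. So $Q/\iota$ extends across the two neighborhoods to a disc showing that $\tau_i$ and $\tau_j$ are parallel. This contradicts~\eqref{e:assume}.
\end{proof}

Lemmas~\ref{l:hyperbolic} and~\ref{l:seifert} give $\pi_1(\Sigma(K))\neq1$, contradicting the assumption that $K$ is trivial. Proposition~\ref{p:filling} follows. \qed

\end{document}
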